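\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\cC{{\cal C}}
\def\cZ{{\cal Z}}
\def\cG{{\cal G}}
\def\cS{{\cal S}}
\def\cA{{\cal A}}
\def\cU{{\cal U}}
\def\hd#1{\medskip\noindent{\it #1}\ }

\begin{document}

\title{M-theory, Many Scalar Fields and the Anthropic Bound
on the Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the anthropic bound $\Lambda=O(t^{-2})$, found by Kallosh
and Linde in a one-field truncation of $N=8$ supergravity, holds for all
$SO(p,q)$ gaugings, for any bounded range of initial values of the 35
scalars, and for all 70 fields in a neighborhood of this range. Larger
values of $\Lambda$ are suppressed exponentially in $t\sqrt{\Lambda/3}$.
For fields starting near the de Sitter point we find the exact exponent.
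It rises from $1.37$ in the one-field model to $4.18$ in the $SO(5,3)$
theory, which is enough to make the mean ratio of dark energy to matter
finite.
\end{abstract}

\maketitle

\section{Introduction: Anthropic constraints from the lifetime of the universe}

Two numbers make dark energy hard to understand. Its density is about
$10^{-120}$ in Planck units. Its ratio to the density of matter changes
by many orders of magnitude as the universe expands, yet it is of order
one at the time $t\approx14$ billion years when we measure it. Anthropic
arguments try to explain both numbers by asking in which universes such a
measurement can be made at all.

For a negative cosmological constant the answer is simple: the universe
collapses too early unless $|\Lambda|\lesssim t^{-2}$ \cite{BT}. For a
positive one there is no collapse, and one has to turn to the theory of
galaxy formation \cite{Weinberg}.

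Kallosh and Linde \cite{KL} noticed that in $N=8$ supergravity the simple
argument works for positive $\Lambda$ too. The de Sitter points of this
theory are unstable on the Hubble time scale, and the instability ends in
a collapse \cite{KLPS}. They took one field with
$V=\Lambda(2-\cosh\sqrt2\phi)$ and flat priors for $\Lambda$ and for the
initial value $\phi_0$. A numerical calculation gave a median
$\Lambda\approx1.5\rho_0$, where $\rho_0\approx3/t^2$ is the present
density. It also gave a probability of about 10\% for an accelerating
universe with $0.5<\Omega_D<0.9$.

Related arguments were later applied to fields with linear potentials
\cite{GLV}, and to an axion combined with a cosmological constant
\cite{MT,Huang}. In the last of these works a numerical sampling gives a
probability of about 40\% for $0.1<\Omega_M<0.9$. Analytic bounds on
axion dark energy can be found in \cite{STT}. For one field with a
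potential that takes negative values, generic collapse was proved in
\cite{GMT}.

However, $N=8$ supergravity has 70 scalar fields, and the argument is very
sensitive to the other 69. With a flat prior, a Planckian $\Lambda$ is
$10^{120}$ times more likely than the observed one. Suppose that some
initial conditions avoid the collapse, for instance because the fields run
down a valley of the potential. Such runaway solutions do exist in the
contracted gaugings \cite{RVW}. Unless their measure is below $10^{-120}$,
the prediction is lost. It is also lost if the fraction of surviving
universes falls more slowly than the inverse square of their age. No
numerical scan can exclude these possibilities, and we know of no earlier
bound on this fraction in the theory with many fields.

In this paper we will show that the fraction falls exponentially. This is
true for every gauging $SO(p,q)$, for any power-law prior on $\Lambda$,
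and for any bounded probability density of initial values with compact
support in a certain open region of the 70-dimensional field space. The
region contains the whole 35-dimensional space of scalars proper. For
fields starting near the de Sitter point we will find
\be\label{preview}
{\rm Prob}\,(\Lambda>3x^2/t^2)=e^{-\Gamma x+o(x)},\qquad x\to\infty,
\ee
with $\Gamma$ given in closed form. The same $\Gamma$ controls the
probability that dark energy greatly exceeds matter. As in \cite{KL}, the
universes are flat and homogeneous, contain dust, and evolve classically.

\section{Maximal supergravity as dark energy with many fields}

The scalar fields take values in $E_{7(7)}/SU(8)$. We consider the
gaugings $SO(p,q)$ with $p+q=8$, $p\ge q$, which descend from $d=11$
supergravity \cite{HW}. The potential is proportional to the square of the
gauge coupling. We call its overall scale $\Lambda$, and identify it with
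the height of the de Sitter point $\phi_*$ when there is one. We put
$M_p=1$, use the time variable
\be
s=H_\Lambda t,\qquad H_\Lambda=\sqrt{\Lambda/3},
\ee
and measure densities in units of $H_\Lambda^2$. Then $\Lambda$ drops out
of the equations, and $V(\phi_*)=3$.

The 35 scalars proper span the submanifold $\cS=SL(8)/SO(8)$. A constant
gauge transformation brings any point of $\cS$ to a diagonal form,
described by $\lambda_i=\pm e^{x_i}$, with $p$ plus signs followed by $q$
minus signs and $\sum_{i=1}^8x_i=0$. Diagonal configurations are the fixed
points of a group of sign changes, so fields that start there at rest
remain diagonal. One has \cite{RVW}
\be\label{dil}
|\dot\phi|^2=\tfrac14\sum\dot x_i^2,\qquad
V=b\Big(2\sum\lambda_i^2-S^2\Big),
\ee
where $S=\sum\lambda_i$ and $b>0$ is a constant.

There is a de Sitter point on $\cS$ for $SO(4,4)$, with
$|\lambda_i|=1$, and for $SO(5,3)$, with
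$\lambda\propto(1,1,1,1,1,-3,-3,-3)$. The eigenvalues $\eta=m^2/V$ for all
70 fields, with multiplicities as subscripts, are \cite{DI1,KN}
\bea\label{spec}
SO(4,4):&&(-2)_2,\ 0_{16},\ 1_{16},\ 2_{36},\\
SO(5,3):&&(-2)_1,\ (-\tfrac23)_5,\ 0_{15},\ (\tfrac43)_{14},\
2_{30},\ 4_5.\nonumber
\eea
In each case one tachyon, with $\eta=-2$, is tangent to the line in $\cS$
that preserves $SO(p)\times SO(q)$. For $SO(4,4)$ this line is the model
of \cite{KL}. The other tachyons are pseudoscalars: a singlet in the first
theory and a vector of $SO(5)$ in the second.

To follow the pseudoscalars we need the sector $\cA$ invariant under the
$SO(4)$ that rotates the first four indices. After diagonalization it has
$\lambda_1=\dots=\lambda_4\equiv e^{w/4}$ and one axion $\chi$:
\bea\label{ax}
|\dot\phi|^2&=&\tfrac14\sum\dot x_i^2+\tfrac12e^{-w}\dot\chi^2,\nonumber\\
V&=&b\Big(2\sum\lambda_i^2-S^2-8\chi^2e^{-w/2}\Big).
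\eea
Indeed, $\cA$ lies in an $N=4$ truncation where the two blocks of four
indices become an electric and a magnetic gauging \cite{RR}. In the $N=4$
potential \cite{SW} the square of each gauging is multiplied by a diagonal
element of the $SL(2)$ matrix, $e^{w/2}+\chi^2e^{-w/2}$ or $e^{-w/2}$, and
their cross term does not involve this matrix. At $\chi=0$ the first block
contributes $-8be^{w/2}$, which gives (\ref{ax}). As a check,
$m_\chi^2=-32b\lambda_1^2$ reproduces $\eta=-2$ and $\eta=-2/3$ in
(\ref{spec}).

The $pq$ zero modes in (\ref{spec}) are gauge directions. Fields that start
at rest carry no gauge charge, so the vector fields can be set to zero. We
remove the zero modes by dividing the field space by the solvable Iwasawa
subgroup of $SO(p,q)$, which has dimension $pq$ and acts freely and
properly by isometries. Uncharged motions are orthogonal to its orbits and
obey the same equations on the quotient. The quotient is complete and
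analytic, and there $\phi_*$ is a nondegenerate critical point. A bounded
density with compact support keeps these properties after the projection.

The state $X=(\phi,\dot\phi,H)$ evolves according to
\bea\label{eom}
&&\nabla_s\dot\phi+3H\dot\phi+\nabla V=0,\nonumber\\
&&\dot H=-\tfrac12\big(|\dot\phi|^2+\rho\big).
\eea
Here $\rho=3H^2-\rho_D\propto a^{-3}$ is the density of dust, and
$\rho_D=\frac12|\dot\phi|^2+V$. Writing $\rho=4/(3y^2)$, one finds
\be\label{y}
\ddot y=\tfrac34\big(V-\tfrac12|\dot\phi|^2\big)\,y .
\ee
At the big bang the fields are frozen by friction: $\phi=\phi_0$,
$\dot\phi=0$, $y=0$, $\dot y=1$. We denote the lifetime of this solution
by $\tau(\phi_0)$. Three simple facts will be used repeatedly.

First, the state $X(s;\phi_0)$ at a given time $0<s<\tau$ is analytic in
$\phi_0$. To see this near $s=0$, put $y=sz$ and write
\bea\label{picard}
z&=&1+\frac3{4s}\int_0^s(s-s')\,s'z\,
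\big(V-\tfrac12|\dot\phi|^2\big)\,ds',\nonumber\\
\dot\phi&=&-\frac1{s^2z^2}\int_0^s s'^2z^2J\,ds',
\eea
where $J$ is $\nabla V$ plus the connection term quadratic in $\dot\phi$.
Together with $\phi=\phi_0+\int\dot\phi$, this is a contraction on a short
interval, uniformly for $\phi_0$ in a small complex ball. At later times
the equations are regular.

Second, a solution continues as long as $H$ is bounded. In that case
(\ref{eom}) bounds $\int|\dot\phi|^2ds$, so $\phi$ moves a finite distance
in a finite time, and $\rho\ge0$ then bounds $\dot\phi$.

Third, suppose that at some moment $H=-h<0$, $a=a_1$ and $\rho=\rho_1>0$.
Then $N=\ln(a_1/a)$ obeys $\ddot N\ge\rho_1e^{3N}/2$, so
$\dot N^2\ge h^2+\rho_1(e^{3N}-1)/3$. Splitting $\int dN/\dot N$ where the
last two terms are equal, we see that the remaining time is at most
\be\label{crunch}
\frac1{3h}\Big[2+\ln\big(1+3h^2/\rho_1\big)\Big].
\ee
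Thus $\tau$ is finite exactly when $H$ becomes negative. The set $\cC$ of
initial values that lead to a collapse is open, and $\tau$ is bounded on
its compact subsets. It contains all points with $V(\phi_0)<0$, since
$\rho_D$ does not increase during expansion and therefore
$\dot H\le V(\phi_0)/2$.

\section{Anthropic constraints on the cosmological constant in $SO(p,q)$ supergravity}

Take the prior $\Lambda^{\alpha-1}d\Lambda\,d\mu(\phi_0)$ with $\alpha>0$.
A flat prior for $\Lambda$ is $\alpha=1$, and a flat prior for the
four-form flux is $\alpha=1/2$. Keep only the universes that still exist
at the time $t$. The distribution of $x=H_\Lambda t$ among them is
proportional to
\be\label{post}
x^{2\alpha-1}P(x)\,dx,\qquad P(s)=\mu\{\phi_0:\tau(\phi_0)>s\}.
\ee
Everything depends on the decay of $P$. We omit the Planck cutoff, which
lies at $x\sim10^{60}$.

\hd{One field.}
Let us begin with the model of \cite{KL}, where all constants can be made
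explicit. Here $V=3(2-\cosh\sqrt2\phi)$, and we take $\phi_0>0$.

A field resting at the top gives $H=\coth(3s/2)$. On this background a
small displacement with $m^2=-c(c+3)$ grows as \cite{DS}
\be\label{f}
f(s)=\frac{3\sinh[(c+\frac32)s]}{(2c+3)\sinh(\frac32s)}
\ \ge\ \frac{3e^{cs}}{2c+3}.
\ee
In this model $c(c+3)=6$, so $c=(\sqrt{33}-3)/2$.

In the exact solution $\phi$ increases, because
$(y^2\dot\phi)\dot{}=-y^2V'>0$. Since $V\le3(1-\phi^2)$, Eq.~(\ref{y})
gives $\ddot y\le\frac94(1-\phi^2)y$, and in particular
$H\le\coth(3s/2)$. Hence $\ddot\phi+3\coth(3s/2)\dot\phi\ge6\phi$. The
Wronskian $\sinh^2(3s/2)(\dot\phi f-\phi\dot f)$ is then nonnegative, so
$\phi\ge\phi_0f$. For $\phi_0\le\sqrt{33}$ the field reaches $\phi=3$ by
the time $c^{-1}\ln(\sqrt{33}/\phi_0)$. After that $\ddot y\le-18y$, and by
Sturm comparison the universe ends within a time $\pi/\sqrt{18}$. As
$\sqrt{33}\,e^{c\pi/\sqrt{18}}<16$, we get $c\tau<\ln(16/\phi_0)$. For
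$\phi_0>\sqrt{33}$ the same comparison gives
$\tau\le2\pi/(3\sqrt{\phi_0^2-1})<0.4$.

For a lower bound we show that
$\dot\phi<G\equiv(c/\sqrt2)\sinh\sqrt2\phi$ as long as $H>0$. Put
$d=\cosh\sqrt2\phi-1$. At a first moment with $\dot\phi=G$ one would have
\be
H^2>\frac{G^2}6+\frac V3
=\Big(1-\frac{cd}3\Big)^2+\frac{cd\,(6-cd)}{36}.
\ee
This gives $3H>3-cd$ for $cd\le3$, and for $cd>3$ that inequality is
trivial. But then $(\dot\phi-G)\dot{}=G(3-cd-3H)<0$, a contradiction.
Integration gives $\tanh(\phi/\sqrt2)\le e^{cs}\tanh(\phi_0/\sqrt2)$. The
expansion cannot stop before $V<0$, that is, before
$\tanh(\phi/\sqrt2)>1/\sqrt3$. So $c\tau>\ln(\sqrt{2/3}/\phi_0)$.

With $d\mu=d\phi_0$ on the whole half-line we have found
$P(s)\ge\sqrt{2/3}\,e^{-cs}$ for $s\ge0$ and $P(s)\le16e^{-cs}$ for
$s\ge0.4$. The bound on $\tau$ at large $\phi_0$ shows that
$\int\tau^2d\phi_0$ is finite. For the flat prior of \cite{KL},
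Eq.~(\ref{post}) therefore gives
\be\label{explicit}
{\rm Prob}\,(\Lambda>3x^2/t^2)\le20\,(1+cx)\,e^{-cx}.
\ee
For example, the probability of $\Lambda>300/t^2\approx100\rho_0$ is below
$4\times10^{-4}$.

\hd{The fate of the other fields.}
With many fields the potential is unbounded in both directions, and the
motion need not be monotonic. We now show that there is nevertheless no
escape along a valley.

Consider a solution of (\ref{dil}) with $\rho\ge0$ for which $H$ stays
bounded at late times. Then $H$ has a limit $H_\infty$, and
$\int^\infty(|\dot\phi|^2+\rho)\,ds$ converges. The field equations are
\be\label{xeq}
\ddot x_i+3H\dot x_i-V=-8b\,\lambda_i(2\lambda_i-S).
\ee
Fix a smooth function $\psi\ge0$ supported in $(0,1)$, with unit integral.
Multiply (\ref{xeq}) by $\psi(s-n)\,\lambda_i(n)/\lambda_i(s)$ and
integrate over $n<s<n+1$. As the real number $n$ tends to infinity, the
$L^2$ norm of $\dot x_i$ on this interval tends to zero, so
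$\lambda_i(n)/\lambda_i(s)\to1$ uniformly. After an integration by parts,
the first two terms vanish in the limit. The third tends to
$-3H_\infty^2$, because $V=3H^2-\rho-\frac12|\dot\phi|^2$.

On the right-hand side the factor $\lambda_i(s)$ cancels, and what is left
is linear in $\lambda(s)$. Define
$\bar\lambda_i=\int\psi(s-n)\lambda_i\,ds=\lambda_i(n)(1+o(1))$ and
$\bar S=\sum\bar\lambda_i$. We obtain
\be\label{avg}
\bar\lambda_i(2\bar\lambda_i-\bar S)\to\kappa\equiv\frac{3H_\infty^2}{8b},
\qquad\prod|\bar\lambda_i|\to1 .
\ee
No assumption about the size of the fields has been made.

Suppose that $|\bar S|\to\infty$ along some sequence. By (\ref{avg}), each
$\bar\lambda_i$ is within $O(1/|\bar S|)$ of either $0$ or $\bar S/2$.
Their sum is $\bar S$, so exactly two are of the second kind. Then
$\prod|\bar\lambda_i|=O(\bar S^{-4})\to0$, which is impossible. Hence
$\bar S$ is bounded. By (\ref{avg}) the $\bar\lambda_i$ are bounded too,
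and they stay away from zero.

Every limit point therefore solves $\lambda_i(2\lambda_i-S)=\kappa$ with
all $\lambda_i\ne0$. If $\kappa=0$, then all $\lambda_i=S/2$, so $S=4S$, a
contradiction. If $\kappa>0$, the quadratic has roots
$\lambda_+>0>\lambda_-$ with sum $S/2=(p\lambda_++q\lambda_-)/2$. This
means
\be\label{crit}
(p-2)\lambda_+=(q-2)|\lambda_-|.
\ee
There is no solution for $q\le2$, and for $q=3,4$ the only one is
$\phi_*$. In the latter case $\phi\to\phi_*$ and $H_\infty^2=1$. Also
$\dot\phi\to0$, since $\dot\phi$ is square integrable and its derivative
is bounded.

So every universe that starts on $\cS$ either collapses or tends to the de
Sitter state $X_*=(\phi_*,0,1)$. For $SO(8)$, $SO(7,1)$ and $SO(6,2)$ all
of them collapse.

The axion in (\ref{ax}) only helps the collapse. It obeys
\be
(a^3e^{-w}\dot\chi)\dot{}=32b\,a^3e^{-w/2}\chi .
\ee
Thus $a^3e^{-w}\chi\dot\chi$ is nondecreasing. This quantity vanishes at
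the big bang, and also as $s\to-\infty$ on solutions that emerge from
$X_*$. In both cases $\chi^2$ is nondecreasing. If $\chi\not\equiv0$, we
may assume $\chi\ge\chi_1>0$ at late times. Then $v=e^{-w/2}\dot\chi$
satisfies
\be
\dot v\ge32b\chi_1+\big(\tfrac12\dot w-3H\big)v .
\ee
If $H$ were bounded, $v$ and $\dot w$ would be square integrable. The
integral of the last term would be $O(\sqrt s)$, and $v$ would grow
linearly, a contradiction. So $H\to-\infty$ whenever $\chi\not\equiv0$.

These results imply the following property of the theory with all 70
fields, for both $SO(4,4)$ and $SO(5,3)$:

\smallskip
(U) {\it $H\to-\infty$ along every nonconstant solution on the unstable
manifold of $X_*$.}
\smallskip

\noindent
These solutions have $\rho=0$ and no gauge charge, because $a^3\rho$ and
the charges are conserved and vanish as $s\to-\infty$. Before the gauge
directions are removed, they form near $X_*$ an
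$SO(p)\times SO(q)$-equivariant graph over the space of tachyons. Every
vector of that space is fixed by a conjugate of $SO(4)\times SO(q)$. Up to
a gauge rotation, each solution is therefore described by (\ref{ax}).

The case $\chi\not\equiv0$ has just been settled. If $\chi\equiv0$, only
the singlet tachyon remains, and the solution moves on the
$SO(p)\times SO(q)$-invariant line. A critical point on this line has both
a positive and a negative root $\lambda_\pm$, so $\kappa>0$, and by
(\ref{crit}) it is the maximum $\phi_*$. The equation
$(a^3\dot\phi)\dot{}=-a^3V'$ now shows that the field moves away from
$\phi_*$ monotonically. It cannot converge to $\phi_*$, so $H$ cannot stay
bounded. This proves (U). The same reasoning shows that every initial
value on this line, except $\phi_*$, belongs to $\cC$.

\hd{Escape from the saddle point.}
Next we estimate how many universes stay near $X_*$ for a long time. This
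step applies to any analytic potential on a complete analytic field space,
at a nondegenerate critical point with $V>0$ that has $k\ge1$ tachyons and
satisfies (U).

The fixed point $X_*$ of (\ref{eom}) is hyperbolic. The variable $H$ gives
the eigenvalue $-3$, and each field gives the two roots of
$c^2+3c+3\eta=0$. The positive eigenvalues and their sum are
\be\label{Gamma}
c_j=\frac{\sqrt{9-12\eta_j}-3}2\quad(\eta_j<0),\qquad
\Gamma=\sum_{j=1}^kc_j .
\ee
The local stable and unstable manifolds of a hyperbolic fixed point of an
analytic system are analytic \cite{CL}. We can thus choose analytic
coordinates $(\xi,\zeta)$, $\xi\in\mathbb R^k$, in which they are $\xi=0$
and $\zeta=0$ respectively. With suitable Euclidean norms, in a small box
$|\xi|,|\zeta|\le r$ the quantity $|\xi|$ grows and $|\zeta|$ decays at a
rate of at least some $\beta>0$.

A solution that is in the box at a time $s_1$ either has $\xi=0$ and tends
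to $X_*$, or leaves through $|\xi|=r$ at a time $\sigma$. Until then
\be\label{box}
|\zeta|\le re^{-\beta(s-s_1)},\qquad|\xi|\le re^{-\beta(\sigma-s)}.
\ee
So $\int(|\xi|+|\zeta|)\,ds\le2r/\beta$, however long it stays. Since
$H-1=O(|\xi|+|\zeta|)$, we have $y^2\asymp e^{3s}$ in the box. Here and
below $\asymp$ means that the ratio of the two sides lies between positive
constants. All constants are locally uniform in $\phi_0$.

For large $\sigma$ the exit point is close to the compact set $|\xi|=r$,
$\zeta=0$, which lies on the unstable manifold. Fix $h>0$. By (U) and
continuity, all solutions with large enough $\sigma$ reach $H=-h$ within a
bounded time after the exit. At that moment
$\rho\ge{\rm const}\cdot e^{-3\sigma}$, and (\ref{crunch}) gives
$\tau\le\sigma(1+1/h)+C_h$. As $h$ is arbitrary,
\be\label{tausigma}
\tau=\sigma+o(\sigma).
\ee
The expansion itself stops at the time $\sigma+O(1)$.

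Suppose first that $\phi_0$ is close to $\phi_*$. Use normal coordinates
$\phi_0=(u,u')$, where $u$ denotes the $k$ tachyons. Along the solution
$\phi\equiv\phi_*$, a variation of $u_j$ grows according to (\ref{f}) with
$c=c_j$, and $\dot f/f\to c_j$. The tangent plane of the disc $u'=0$
therefore approaches the unstable subspace.

Choose $s_1$ large, and then a small neighborhood $\cU$ of $\phi_*$. At
the time $s_1$ each disc $u'={\rm const}$ in $\cU$ lies in the box. Its
chords lie in the cone $|\Delta\zeta|\le|\Delta\xi|$, and
$\partial\xi/\partial u$ is invertible. By the implicit function theorem,
for small $u'$ it meets $\xi=0$ at one interior point.

In the box, the derivative of the vector field differs from its value at
$X_*$ by $O(r)$. For small $r$ the cone is therefore preserved, and
$|\Delta\xi|$ grows inside it. Consequently $u\mapsto\xi(s)$ is one-to-one
on the part of the disc with $\sigma>s$. For large $s$ this part stays away
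from the edge of the disc. Its image is then both open and closed in the
ball $|\xi|<r$, so it is the whole ball.

On the tangent planes $\delta\zeta=E\,\delta\xi$ with $\|E\|\le1$, and
Liouville's formula gives
\bea
\frac d{ds}\ln\Big|\det\frac{\partial\xi}{\partial u}\Big|
&=&{\rm tr}\big(\partial_\xi\dot\xi+\partial_\zeta\dot\xi\,E\big)\nonumber\\
&=&\Gamma+O(|\xi|+|\zeta|).
\eea
By (\ref{box}) the Jacobian is $\asymp e^{\Gamma s}$. Integrating over
$u'$, we find
\be\label{sharp}
{\rm vol}\,\{\phi_0\in\cU:\sigma>s\}\asymp e^{-\Gamma s}.
\ee
The relation between escape rates and expansion rates is familiar from
hyperbolic dynamics \cite{BR}. Here we had to check it on the
lower-dimensional family of states that start at rest.

Far from $\phi_*$ this family may be tangent to the stable manifold, and
we use analyticity instead. Let $\cZ$ be the set of all $\phi_0$ for which
$X(s)\to X_*$, and let $\cG=\cC\cup\cZ$. Given a point of $\cZ$, choose a
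time $s_1$ after which its solution stays strictly inside the box. Near
this point define the analytic function
\be
F(\phi_0)=\xi(s_1;\phi_0).
\ee
In a small neighborhood, points with $F=0$ belong to $\cZ$. Points with
$F\ne0$ have large $\sigma$ and belong to $\cC$. Thus $\cG$ is open. By
(\ref{box}) and (\ref{tausigma}), in this neighborhood
\be\label{tauF}
\tau\le\frac2\beta\ln\frac r{|F|}+{\rm const}.
\ee

Let $\cG_0$ be the connected component of $\cG$ that contains $\phi_*$. We
claim that $F$ does not vanish identically near any point of
$\cZ\cap\cG_0$. A limit point in $\cG$ of the interior of $\cZ$ cannot lie
in the open set $\cC$, so it lies in $\cZ$. Near it $F$ vanishes on an open
set, and hence everywhere. The interior of $\cZ$ is therefore open and
closed in $\cG$. By (\ref{sharp}) it does not contain $\phi_*$, so it does
not meet $\cG_0$, as claimed.

By the Weierstrass preparation theorem, in suitable local coordinates some
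component of $F$ is a nonvanishing function times a monic polynomial, of
some degree $m$, in one coordinate. Such a polynomial is smaller than
$\epsilon$ in absolute value on a set of length at most
$2m\epsilon^{1/m}$. Hence locally
${\rm vol}\{|F|<\epsilon\}\le C\epsilon^{1/m}$. Together with
(\ref{tauF}), this shows that ${\rm vol}\{\tau>s\}$ decays exponentially
near each point of $\cZ\cap\cG_0$. Near each point of $\cC$ the lifetime is
bounded. A finite covering now gives, for every compact
$K\subset\cG_0$,
\be\label{tail}
{\rm vol}\,\{\phi_0\in K:\tau>s\}\le Ce^{-\gamma s},\qquad\gamma>0 .
\ee

\hd{Probabilities.}
We have shown that $\cS$ and $\cA$ lie in $\cG$. They are connected and
contain $\phi_*$, so they lie in $\cG_0$. For $q\le2$ they lie in $\cC$,
and we put $\cG_0=\cC$. Inserting (\ref{tail}) into (\ref{post}), we arrive
at our main result.

\smallskip
(A) {\it For every $SO(p,q)$ gauging there is an open subset $\cG_0$ of the
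70-dimensional field space, containing $\cS$ and $\cA$, with the following
property. If $\alpha>0$ and $\mu$ has a bounded density with compact
support in $\cG_0$, then for all $x>0$}
\bea\label{main}
{\rm Prob}\,(\Lambda>3x^2/t^2)&\le&C\,e^{-\gamma x},\nonumber\\
{\rm Prob}\,(\Lambda<3x^2/t^2)&\le&C\,x^{2\alpha}.
\eea
{\it The positive constants $C$ and $\gamma$ do not depend on $t$. The same
holds if $\mu$ is any bounded density with compact support on $\cS$
itself.}
\smallskip

\noindent
The second line follows from $P\le1$, and the last sentence from applying
the same argument to $\cS$ as a field space. Thus $\Lambda$ is of order
$t^{-2}\sim10^{-120}M_p^4$, however far in $\cS$ the fields may start.

Now let $q=3$ or $4$, and let the support of $\mu$ lie in $\cU\cup\cC$.
This open set contains the whole invariant line, and so the whole model of
\cite{KL}. Assume also that the density is bounded below near $\phi_*$. The
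part of the support outside $\cU$ has a bounded lifetime, so
(\ref{tausigma}) and (\ref{sharp}) give $P(s)=e^{-\Gamma s+o(s)}$.

The same estimates apply to the coincidence problem. During expansion
$\rho_D\le V(\phi_0)$, so $\rho_D/\rho\le Ce^{3s}$. In the box
$\rho_D/\rho\asymp e^{3s}$. An expanding universe with $\rho_D/\rho>R$
must therefore have $\frac13\ln R-C<x<\sigma+C$. Conversely,
$\frac13\ln R+C<x<\sigma$ is sufficient. Integrating (\ref{sharp}) with the
weight $x^{2\alpha-1}$, we obtain the second result.

\smallskip
(B) {\it For these priors Eq.~(\ref{preview}) holds, with $\Gamma$ given by
(\ref{Gamma}), and for large $R$}
\be\label{coinc}
{\rm Prob}\,(H>0,\ \rho_D/\rho>R)\asymp(\ln R)^{2\alpha-1}R^{-\Gamma/3}.
\ee

\noindent
From the spectra (\ref{spec}) one finds
\be\label{values}
\begin{array}{llc}
\mbox{model}&\Gamma&\Gamma/3\\[3pt]
\mbox{one field}&\frac12(\sqrt{33}-3)\approx1.37&0.46\\[3pt]
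SO(4,4)&\sqrt{33}-3\approx2.74&0.91\\[3pt]
SO(5,3)&\frac12(\sqrt{33}+5\sqrt{17})-9\approx4.18&1.39
\end{array}
\ee
The exponents are optimal: by (\ref{sharp}), no prior whose density is
bounded below near $\phi_*$ can give a faster decay.

The value $\Gamma=3$ is a threshold. By (\ref{coinc}), the mean of
$\rho_D/\rho$ over expanding universes diverges in the one-field model and
in the $SO(4,4)$ theory. In the $SO(5,3)$ theory it is finite. The
difference is due to the five pseudoscalars with $\eta=-2/3$, which are
absent in the one-field truncation.

\section{Discussion}

The smallness of $\Lambda$ found in \cite{KL} is not an accident of keeping
one field. Our derivation also shows what it depends on. The relation
$m^2=-2\Lambda$ is not essential. One needs the absence of other eternally
expanding solutions, and a nondegenerate saddle whose instabilities all end
in a collapse. Any analytic model with these properties, in which
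$\Lambda$ is an overall factor of the potential, obeys (\ref{main}).

One may wish to give more weight to universes that offer more time for
observation, as in \cite{Huang}. A weight $(\tau/x)^n$ replaces $P(x)$ in
(\ref{post}) by $x^{-n}\int_{\tau>x}\tau^nd\mu$. For $n<2\alpha$ the
distribution is still normalizable and has an exponential tail.

The threshold $\Gamma=3$ has another meaning. For a given $\Lambda$, the
four-volume per unit mass of dust is proportional to $\int y^2ds$. For
large $\sigma$ it lies between constant multiples of $e^{3\sigma}$ and
$\sigma e^{3\sigma}$. For the priors in (B), its mean is therefore infinite
in the $SO(4,4)$ theory and finite in the $SO(5,3)$ theory. Page proposed
the finiteness of this mean as a way to avoid Boltzmann brains
\cite{Page}, and within our classical ensemble $SO(5,3)$ meets his
requirement. A similar threshold appears in the slow-roll condition for
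the absence of eternal inflation \cite{Rudelius}. If one used the slow-roll
rates $c_j\approx|\eta_j|$, both theories would be above the threshold.
The exact rates distinguish between them.

Some restriction on the prior at large fields is unavoidable. The two
tachyons of $SO(4,4)$ span a hyperbolic plane. There
$V=3(2-\cosh\sqrt2\phi)$, where $\phi$ is the distance from $\phi_*$, and
the invariant measure is proportional to $\sinh(\sqrt2\phi_0)\,d\phi_0$. At
large $\phi_0$ one has $\tau\ge{\rm const}\cdot e^{-\phi_0/\sqrt2}$, since
in this unit of time the iteration (\ref{picard}) converges on a fixed
interval. The total weight $\int\tau^2\sinh(\sqrt2\phi_0)\,d\phi_0$
therefore diverges. The finite area found in \cite{KL} for an unbounded
range of $\phi_0$ does not carry over to this measure.

Our results have several limitations. We have not shown that $\cG_0$ is
the whole field space, and we have not estimated its width in the
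pseudoscalar directions or the size of $\cU$. In the $SO(4,4)$ theory it is
certainly not the whole space, since there are further de Sitter saddles
away from $\cS$ \cite{DI2}. The dyonic deformations of that theory, where
the tachyons can be arbitrarily light \cite{DI2}, are not covered.

Except in (\ref{explicit}), the prefactors in our bounds are not explicit,
and neither is $\gamma$ in (\ref{main}). They are pure numbers fixed by the
gauging and the prior. We have determined the tails of the distributions,
and have not recomputed the probability of a particular interval of
$\Omega_D$. Finally, we have left out radiation, inhomogeneities and
quantum fluctuations, and the coupling of this sector to realistic matter
remains to be constructed.

Within these limits, the fields omitted from the original calculation do
no harm. Those that are unstable shorten the life of the universe, and make
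a large cosmological constant even less likely to be seen.

\end{document}
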